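\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[text={16.5cm,22.25cm}]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\D}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\U}{\mathcal U}
\newcommand{\Zen}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Case}[2]{\smallskip\noindent\textsc{Case}~#1: #2.}

\begin{document}

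\title[Centralizers and embeddability: a short proof]{Centralizers and embeddability of non-elliptic univalent self-maps of the unit disc: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, D\'{\i}az-Madrigal and Gumenyuk showed that the embeddability of a non-elliptic univalent self-map of the unit disc into a continuous one-parameter semigroup is governed by the part of its centralizer lying near the identity. We give a short proof of their theorem that uses no simultaneous linearization. The existence of a one-parameter semigroup in the centralizer comes from an exit-time argument, which applies to every closed semigroup of holomorphic self-maps. The three dichotomies, one for each dynamical type, come from a single inequality: the Koenigs function of a self-map solves Abel's equation for any commuting univalent map, up to an error controlled by the imaginary part of the translation constant.
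\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A univalent self-map $\varphi$ of the unit disc $\D$ is \emph{embeddable} if $\varphi=\phi_1$ for some continuous one-parameter semigroup $(\phi_t)$ of holomorphic self-maps of~$\D$. Recognizing embeddable maps is a classical problem, with complete answers only for special classes such as linear fractional maps; see \cite{BCD}. Since every $\phi_t$ commutes with $\phi_1$, it is natural to look for the semigroup inside the \emph{centralizer}
$$
\Zen(\varphi):=\{\psi\in\U(\D):\psi\circ\varphi=\varphi\circ\psi\},
$$
where $\U(\D)$ is the set of univalent self-maps of~$\D$.

Commuting self-maps were investigated by Heins~\cite{Heins}, Pranger~\cite{Pranger}, Behan~\cite{Behan} and Cowen~\cite{Cowen84}; an account is given in \cite[Section~4.10]{Abate}. The link with embeddability considered here is due to Contreras, D\'{\i}az-Madrigal and Gumenyuk~\cite{CDG}, whose main tool is a simultaneous solution of Abel's equations for commuting maps. They later developed this tool for non-univalent maps \cite{CDG-I,CDG-II} and used it in \cite{CDG-gen} to remove the univalence assumptions from part~(A) of the theorem below. Mino~\cite{Mino} treated elliptic univalent maps, also by linearization.

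Two subsets of $\C$ enter the statement. Let $\varphi\in\U(\D)$ be non-elliptic, with Denjoy\,--\,Wolff point~$\tau$ and Koenigs domain~$\Omega$ (see Section~\ref{S_prelim}). Put
$$
\A_\varphi:=\{b\in\C:\Omega+b\subset\Omega\}
$$
and, if $\varphi$ is parabolic of positive hyperbolic step,
\begin{equation}\label{EQ_Astar}
\A^*_\varphi:=\Big\{\angle\lim_{z\to\tau}\frac{\psi(z)-z}{\varphi(z)-z}\,:\,\psi\in\Zen(\varphi)\Big\}.
\end{equation}
The existence of these angular limits will be proved along the way. By a \emph{sector} we mean a set $\{c\in\C:0<|c|<\rho,\ |\Arg c|<\delta\}$ with $\rho,\delta>0$.

\begin{theorem}[{\cite[Theorem~1.1]{CDG}}]\label{TH_main}
For every non-elliptic $\varphi\in\U(\D)$ the following statements hold.
\begin{enumerate}[label={\rm(\Alph*)}]
\item If $\id_\D$ is an accumulation point of $\Zen(\varphi)$, then some non-trivial continuous one-parameter semigroup lies in $\Zen(\varphi)$.
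\smallskip
\item If $\varphi$ is hyperbolic and is not an automorphism, then precisely one of the following occurs:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\id_\D$ is isolated in $\Zen(\varphi)$, and $\varphi$ is not embeddable;
\item $\varphi=\phi_1$ for a unique continuous one-parameter semigroup $(\phi_t)\subset\U(\D)$, and $\Zen(\varphi)=\{\phi_t:t\ge0\}$.
\end{enumerate}
\smallskip
\item If $\varphi$ is parabolic of zero hyperbolic step, then precisely one of the following occurs:
\begin{enumerate}[label={\rm(\roman*)}]
\item some sector is disjoint from $\A_\varphi$;
\item $\varphi=\phi_1$ for a unique continuous one-parameter semigroup $(\phi_t)\subset\U(\D)$.
\end{enumerate}
\smallskip
\item If $\varphi$ is parabolic of positive hyperbolic step, then precisely one of the following occurs:
\begin{enumerate}[label={\rm(\roman*)}]
\item some sector is disjoint from $\A^*_\varphi$;
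\item $\varphi=\phi_1$ for a unique continuous one-parameter semigroup $(\phi_t)\subset\U(\D)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Our purpose is to prove this theorem more simply. Apart from textbook function theory, the only substantial input is the classical existence of the Koenigs function, which is needed already to define~$\A_\varphi$. The savings are in (A) and (D), the two parts whose known proofs are long.

In \cite{CDG}, part (A) rests on simultaneous linearization, established separately for each dynamical type, followed by Carath\'eodory's kernel theorem. We iterate a map close to the identity until it leaves a fixed neighbourhood of the identity, and take the exit time as the unit of time. This needs no information about $\varphi$, so it also covers the non-univalent and elliptic versions in \cite{CDG-gen} and \cite[Theorem~3.4]{Mino}. The method is borrowed from transformation groups. It goes back to H.~Cartan's work on automorphisms of bounded domains \cite{Cartan}, \cite[Chapter~9]{Nar}, and is familiar from Hilbert's fifth problem \cite{Gleason,Tao}.

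For (D), the proof in \cite{CDG} first shows that commuting maps share their type and their Denjoy\,--\,Wolff point. It then invokes a theorem of Pommerenke on the boundary behaviour of the Koenigs function, and proves that $\A^*_\varphi$ is closed. We need none of these steps. Inequality~\eqref{EQ_key} gives one embeddability criterion for all three types, and Koebe's estimates, applied to the Koenigs function and to its inverse, identify the limits in~\eqref{EQ_Astar}.

Several ingredients come from \cite{CDG}, and we prove them again. These are the transfer of the centralizer to the base space of the model, the representation $w+F(e^{2\pi iw})$ with its constant $F(0)$, the use of the multiples $\lfloor t/|c|\rfloor c$, and the idea of computing angular limits with the Growth Theorem. Our deductions of (B) and (C) are close to the original ones.

Section~\ref{S_prelim} lists the facts we quote. Part~(A) is proved in Section~\ref{S_flow}. Section~\ref{S_Abel} contains the inequality and the criterion. Parts (C), (B) and (D) are deduced in Sections~\ref{S_zero}, \ref{S_hyp} and~\ref{S_pos}, respectively. The Appendix, on which Theorem~\ref{TH_main} does not depend, recovers the simultaneous linearization of \cite{CDG} and the main theorem of~\cite{CDG-gen}.

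\section{Preliminaries}\label{S_prelim}

\subsection{Notation}
We write $\UH$ for the upper half-plane, $B(a,R)$ for the open disc with centre $a$ and radius~$R$, and $\psi^{\circ k}$ for the $k$-th iterate of~$\psi$. The spaces $\Hol(\D)$ and $\Hol(\D,\overline\D)$ of holomorphic maps from $\D$ into $\D$ and into $\overline\D$ carry the topology of locally uniform convergence. The second is compact by Montel's theorem, and composition is a continuous map $\Hol(\D,\overline\D)\times\Hol(\D)\to\Hol(\D,\overline\D)$.

\subsection{Non-elliptic self-maps and their models}
A map $\varphi\in\Hol(\D)$ without fixed points is called \emph{non-elliptic}. Its iterates converge to the \emph{Denjoy\,--\,Wolff point} $\tau\in\partial\D$, and
$$
\varphi'(\tau):=\angle\lim_{z\to\tau}\frac{\varphi(z)-\tau}{z-\tau}\in(0,1].
$$
The map is \emph{hyperbolic} if $\varphi'(\tau)<1$ and \emph{parabolic} otherwise. It has \emph{zero hyperbolic step} if the hyperbolic distance between consecutive points of its orbits tends to~$0$, and \emph{positive hyperbolic step} otherwise.

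\begin{theorem}[{\cite{Cowen81}; see also \cite{AB} and \cite[Theorem~4.6.8]{Abate}}]\label{TH_model}
Let $\varphi\in\U(\D)$ be non-elliptic. There is a univalent function $h:\D\to\C$ with $h\circ\varphi=h+1$ such that, for $\Omega:=h(\D)$, the set $S:=\bigcup_{n\ge0}(\Omega-n)$ is
\begin{enumerate}[label={\rm(\arabic*)}]
\item the plane $\C$, if $\varphi$ is parabolic of zero hyperbolic step;
\item a horizontal strip, if $\varphi$ is hyperbolic;
\item $\UH$ or $-\UH$, if $\varphi$ is parabolic of positive hyperbolic step.
\end{enumerate}
\end{theorem}

The \emph{Koenigs function} is such an $h$, normalized by the choice of an additive constant that is irrelevant here. We call $\Omega$ the \emph{Koenigs domain} and $S$ the \emph{base space}. Since $\Omega+1\subset\Omega$, the sets $\Omega-n$ increase with~$n$. Each $b\in\A_\varphi$ gives a map
$$
T_b:=h^{-1}\circ(h+b)\in\Zen(\varphi),\qquad\text{and}\qquad T_1=\varphi.
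$$

\subsection{One-parameter semigroups}
A \emph{continuous one-parameter semigroup} is a family $(\phi_t)_{t\ge0}\subset\Hol(\D)$ with $\phi_0=\id_\D$, $\phi_{s+t}=\phi_s\circ\phi_t$, and $\phi_t\to\id_\D$ as $t\to0^+$. It is \emph{non-trivial} if some $\phi_t$ differs from $\id_\D$. All its elements are univalent \cite[Theorem~8.1.17]{BCD}.

\subsection{Koebe's estimates}
Let $F$ be univalent in $B(a,R)$. Then
\begin{gather}
F\big(B(a,R)\big)\supset B\big(F(a),\tfrac14R|F'(a)|\big),\label{EQ_quarter}\\
|F(a+u)-F(a)-F'(a)u|\le 10\,|F'(a)|\,\frac{|u|^2}{R}\qquad\text{for }|u|\le R/2.\label{EQ_Koebe}
\end{gather}
The inclusion is the One-Quarter Theorem. For the inequality, normalize so that $a=F(a)=0$ and $R=F'(a)=1$. The Growth Theorem gives $|F|\le2$ on $|u|=1/2$, and the maximum principle applied to $(F(u)-u)/u^2$ yields~\eqref{EQ_Koebe}. Both theorems are in \cite[Chapter~2]{Duren}.

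\section{One-parameter semigroups in the centralizer}\label{S_flow}

\begin{theorem}\label{TH_flow}
Let $\mathcal S$ be a closed subset of $\Hol(\D)$ which is stable under composition and has $\id_\D$ as an accumulation point. Then $\mathcal S$ contains a non-trivial continuous one-parameter semigroup.
\end{theorem}

\begin{proof}
Consider the following closed neighbourhood of $\id_\D$:
$$
V:=\big\{\chi\in\Hol(\D):|\chi(z)-z|\le\tfrac1{16}\ \text{ for }|z|\le\tfrac12\big\}.
$$
By Cauchy's estimate, every $\chi\in V$ satisfies $|\chi'-1|\le\frac14$ on $|z|\le\frac14$. Suppose that $\psi,\psi^{\circ2},\dots,\psi^{\circ k}\in V$, and let $|z|\le\frac18$. The segment $[z,\psi(z)]$ lies in $B(0,\frac14)$. Integrating $(\psi^{\circ j})'-1$ along it, we get
$$
\big|\big(\psi^{\circ(j+1)}(z)-\psi^{\circ j}(z)\big)-\big(\psi(z)-z\big)\big|\le\tfrac14|\psi(z)-z|,\qquad 0\le j<k.
$$
Summing over $j$ gives
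\begin{equation}\label{EQ_linear}
\tfrac34\,k\,|\psi(z)-z|\le|\psi^{\circ k}(z)-z|\le\tfrac54\,k\,|\psi(z)-z|.
\end{equation}

Take $\psi_n\in(\mathcal S\cap V)\setminus\{\id_\D\}$ with $\psi_n\to\id_\D$. By the lower bound in~\eqref{EQ_linear}, the iterates of $\psi_n$ cannot all stay in~$V$. Let $N_n\ge1$ be the largest integer such that $\psi_n,\dots,\psi_n^{\circ N_n}\in V$. The upper bound for $k$ and the lower bound for $N_n$ give
\begin{equation}\label{EQ_Lip}
|\psi_n^{\circ k}(z)-z|\le\frac53\,\frac{k}{N_n}\,|\psi_n^{\circ N_n}(z)-z|\le\frac k{N_n},\qquad 0\le k\le N_n,\quad |z|\le\tfrac18 .
\end{equation}

To take limits for all $t$ at once, fix a free ultrafilter $\omega$ on~$\N$. In the compact space $\Hol(\D,\overline\D)$ define
$$
\phi_t:=\lim_{n\to\omega}\psi_n^{\circ\lfloor tN_n\rfloor},\qquad t\ge0.
$$
Let $t\in[0,1]$. Then $|\phi_t(0)|\le\frac1{16}$, so $\phi_t(\D)\subset\D$ by the maximum principle. Moreover, \eqref{EQ_Lip} gives $|\phi_t(z)-z|\le t$ for $|z|\le\frac18$. Hence $\phi_0=\id_\D$ and, by Vitali's theorem, $\phi_t\to\id_\D$ as $t\to0^+$.

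The integer $\lfloor(s+t)N_n\rfloor-\lfloor sN_n\rfloor-\lfloor tN_n\rfloor$ is $0$ or~$1$, and $\psi_n\to\id_\D$. Therefore $\phi_{s+t}=\phi_s\circ\phi_t$ whenever $\phi_t(\D)\subset\D$. Taking $t=1$ and arguing by induction, we see that every $\phi_s$ maps $\D$ into~$\D$. So $(\phi_t)$ is a continuous one-parameter semigroup, and it lies in $\mathcal S$ because $\mathcal S$ is closed.

Finally, $\phi_1$ is the limit along $\omega$ of the maps $\psi_n^{\circ N_n}\circ\psi_n$, none of which belongs to~$V$. Thus $\phi_1\ne\id_\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_main}\,{\rm(A)}]
Apply Theorem~\ref{TH_flow} to $\mathcal S:=\{\psi\in\Hol(\D):\psi\circ\varphi=\varphi\circ\psi\}$. The elements of the resulting semigroup are univalent, so they belong to $\Zen(\varphi)$.
\end{proof}

\section{Approximate solutions to Abel's equation}\label{S_Abel}

From here to the end of Section~\ref{S_pos}, $\varphi\in\U(\D)$ is non-elliptic and $h$, $\Omega$, $S$ are as in Theorem~\ref{TH_model}.

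\begin{proposition}\label{PR_key}
There is a map $c:\Zen(\varphi)\to\C$ with $c(\psi_1\circ\psi_2)=c(\psi_1)+c(\psi_2)$ and $c(T_b)=b$ for $b\in\A_\varphi$, such that the following statements hold for all $\psi\in\Zen(\varphi)$.
\begin{enumerate}[label={\rm(\Alph*)}]
\item If $S$ is the plane or a strip, then $h\circ\psi=h+c(\psi)$. For a strip, $c(\psi)$ is real.
\item If $S=\pm\UH$, then
\begin{equation}\label{EQ_key}
\big|h(\psi(z))-h(z)-c(\psi)\big|\le\frac{2\,|\Im c(\psi)|}{e^{2\pi|\Im h(z)|}-1},\qquad z\in\D.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The map $g:=h\circ\psi\circ h^{-1}$ is a univalent self-map of $\Omega$ satisfying
\begin{equation}\label{EQ_per}
g(w+1)=g(w)+1.
\end{equation}
For $w\in S$ put $g(w):=g(w+n)-n$, where $n\in\N$ is so large that $w+n\in\Omega$. This does not depend on $n$, and it extends $g$ to a univalent self-map of $S$ satisfying~\eqref{EQ_per}. By the identity theorem, the correspondence $\psi\mapsto g$ respects composition. Also, $T_b$ corresponds to $w\mapsto w+b$.

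\Case{1}{$S=\C$} An injective entire function is affine, so by~\eqref{EQ_per} $g$ is a translation.

\Case{2}{$S$ is a strip} (This is Heins' lemma \cite[Lemma~2.1]{Heins}.) The density $\lambda$ of the hyperbolic metric of $S$ attains its minimum at every point of the middle line~$L$. By the Schwarz\,--\,Pick Lemma, $|g'(w)|\le\lambda(w)/\lambda(g(w))\le1$ for $w\in L$. By~\eqref{EQ_per}, $\int_0^1g'(w+s)\,ds=1$. Hence $g'=1$ on $L$, and $g$ is a translation. The translation is real because $g(S)\subset S$.

\smallskip
In these two cases let $c(\psi)$ be the constant $g(w)-w$. All the assertions follow.

\Case{3}{$S=\pm\UH$} Replacing $g$ by $w\mapsto-g(-w)$ if necessary, assume that $S=\UH$. The Schwarz\,--\,Pick Lemma states that
$$
\frac{|g(w')-g(w)|^2}{\Im g(w')\,\Im g(w)}\le\frac{|w'-w|^2}{\Im w'\,\Im w},
$$
and for $w'=w+1$ this reads $\Im g(w)\ge\Im w$. Since $g(w)-w$ has period~$1$, we can write
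$$
g(w)=w+F(e^{2\pi iw}),
$$
where $F$ is holomorphic in $\D\setminus\{0\}$ and $\Im F\ge0$. The latter condition excludes a pole or an essential singularity at~$0$. Put $c(\psi):=F(0)$. The Schwarz Lemma for maps into a half-plane (trivial if $F$ is constant) gives
$$
|F(q)-F(0)|\le|q|\,\big|F(q)-\overline{F(0)}\big|\le|q|\,\big(|F(q)-F(0)|+2\Im F(0)\big),\qquad q\in\D.
$$
Solving for $|F(q)-F(0)|$, we obtain Carath\'eodory's inequality in the form
\begin{equation}\label{EQ_key-g}
|g(w)-w-c(\psi)|\le\frac{2\Im c(\psi)}{e^{2\pi\Im w}-1},\qquad w\in\UH.
\end{equation}
For $w=h(z)$ this is~\eqref{EQ_key}. Finally, $c(\psi)$ is the limit of $g(w)-w$ as $\Im w\to+\infty$. Together with $\Im g(w)\ge\Im w$, this shows that $c$ is additive and that $c(T_b)=b$.
\end{proof}

\begin{theorem}\label{TH_criterion}
The following conditions are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\varphi$ is embeddable;
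\item $c(\Zen(\varphi))$ meets every sector;
\item $[0,+\infty)\subset\A_\varphi$.
\end{enumerate}
When they hold, $(T_t)_{t\ge0}$ is the only continuous one-parameter semigroup with time-one map~$\varphi$.
\end{theorem}

\begin{proof}
If (c) holds, then $(T_t)_{t\ge0}$ is a continuous one-parameter semigroup with $T_1=\varphi$. This gives~(a).

Assume (a), and let $(\phi_t)$ be any continuous one-parameter semigroup with $\phi_1=\varphi$. It lies in $\Zen(\varphi)$. As $c$ is additive and $c(\varphi)=1$, we have $c(\phi_r)=r$ for every rational $r>0$, which proves~(b). These values are real, so Proposition~\ref{PR_key} gives $h\circ\phi_r=h+r$. Letting $r$ decrease to any $t\ge0$, we get $h\circ\phi_t=h+t$. This proves uniqueness.

Assume (b). Choose $\psi_n\in\Zen(\varphi)$ such that the numbers $c_n:=c(\psi_n)$ are non-zero, $c_n\to0$ and $\Arg c_n\to0$. Fix $t\ge0$ and put $\chi_n:=\psi_n^{\circ k_n}$, where $k_n:=\lfloor t/|c_n|\rfloor$. Then $c(\chi_n)=k_nc_n\to t$, and in particular $\Im c(\chi_n)\to0$. By Proposition~\ref{PR_key}, $h\circ\chi_n\to h+t$ locally uniformly in~$\D$. The functions $h\circ\chi_n$ omit every point of $\C\setminus\Omega$. By Hurwitz's theorem, so does their non-constant limit. Thus $\Omega+t\subset\Omega$, and (c) holds.
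\end{proof}

It remains to describe the set $c(\Zen(\varphi))$ for each dynamical type.

\section{Parabolic self-maps of zero hyperbolic step}\label{S_zero}

\begin{proof}[Proof of Theorem~\ref{TH_main}\,{\rm(C)}]
Here $S=\C$, so $c(\Zen(\varphi))=\A_\varphi$ by Proposition~\ref{PR_key}. Alternative~(i) is therefore the negation of condition~(b) in Theorem~\ref{TH_criterion}, and by that theorem (b) is equivalent to alternative~(ii).
\end{proof}

\begin{remark}
The word ``continuous'' is left implicit in the wording of (C)(ii) in \cite{CDG}. It is needed for uniqueness. If $h$ maps $\D$ conformally onto $\{\Re w>0\}$, then $\varphi:=h^{-1}\circ(h+1)$ is parabolic of zero hyperbolic step. Every additive function $\alpha:\R\to\R$ with $\alpha(1)=0$ then gives an algebraic semigroup $h^{-1}\circ(h+t+i\alpha(t))$ with time-one map~$\varphi$.
\end{remark}

\section{Hyperbolic self-maps}\label{S_hyp}

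\begin{proof}[Proof of Theorem~\ref{TH_main}\,{\rm(B)}]
By Proposition~\ref{PR_key}, $\Zen(\varphi)=\{T_b:b\in\A_\varphi\}$ and $\A_\varphi\subset\R$. We claim that $\A_\varphi\subset[0,+\infty)$. Suppose that $-b\in\A_\varphi$ for some $b>0$, and let $w\in S$. The compact segment $[w,w+1]$ lies in one of the sets $\Omega-n$, so $w+t\in\Omega$ for all large real~$t$. Taking $k\in\N$ large, we find that $w=(w+kb)-kb\in\Omega$. Hence $\Omega=S$ and $\varphi$ is an automorphism, contrary to the hypothesis.

If $\id_\D$ is not isolated in $\Zen(\varphi)$, choose $\psi_n\in\Zen(\varphi)\setminus\{\id_\D\}$ tending to $\id_\D$. The numbers $c(\psi_n)=h(\psi_n(0))-h(0)$ are positive and tend to~$0$. By Theorem~\ref{TH_criterion} and the claim, $\A_\varphi=[0,+\infty)$ and (ii) holds with $\phi_t=T_t$.

If $\id_\D$ is isolated, then $\varphi$ is not embeddable, since otherwise the maps $\phi_{1/n}\in\Zen(\varphi)\setminus\{\id_\D\}$ would tend to $\id_\D$. So (i) holds. The two alternatives clearly exclude each other.
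\end{proof}

\section{Parabolic self-maps of positive hyperbolic step}\label{S_pos}

\begin{proposition}\label{PR_limit}
If $\varphi$ is parabolic of positive hyperbolic step, then
$$
\angle\lim_{z\to\tau}\frac{\psi(z)-z}{\varphi(z)-z}=c(\psi)\qquad\text{for every }\psi\in\Zen(\varphi).
$$
\end{proposition}

\begin{proof}
Let $z\to\tau$ non-tangentially. Since $\varphi'(\tau)=1$, the difference $u:=\varphi(z)-z$ is $o(|z-\tau|)$, and hence $o(1-|z|)$. Apply \eqref{EQ_Koebe} to $h$ in $B(z,1-|z|)$. As $h(z+u)-h(z)=1$, we get $|1-h'(z)u|=o(|h'(z)u|)$, that is,
\begin{equation}\label{EQ_one}
h'(z)\big(\varphi(z)-z\big)\to1.
\end{equation}
It follows that $R:=\frac14(1-|z|)|h'(z)|\to+\infty$. By~\eqref{EQ_quarter},
$$
B(h(z),R)\subset\Omega\subset\pm\UH .
$$
In particular $|\Im h(z)|\ge R\to+\infty$, so \eqref{EQ_key} shows that $v:=h(\psi(z))-h(z)\to c(\psi)$. Eventually $|v|\le R/2$, and we may apply \eqref{EQ_Koebe} to $h^{-1}$ in $B(h(z),R)$. After multiplication by $|h'(z)|$, the result is
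$$
\big|h'(z)\big(\psi(z)-z\big)-v\big|\le10|v|^2/R\to0.
$$
Thus $h'(z)(\psi(z)-z)\to c(\psi)$. Dividing by~\eqref{EQ_one} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_main}\,{\rm(D)}]
By Proposition~\ref{PR_limit}, the limits in~\eqref{EQ_Astar} exist and $\A^*_\varphi=c(\Zen(\varphi))$. Now apply Theorem~\ref{TH_criterion}, as in Section~\ref{S_zero}.
\end{proof}

\section{Appendix}

The simultaneous linearization theorem was not used above, but it follows quickly from~\eqref{EQ_key-g}. The limit in the proof is Koenigs' classical one, written in a logarithmic coordinate; \cite{CDG} uses Schr\"oder's equation at the corresponding point.

\begin{theorem}[{\cite[Theorem~4.1]{CDG}}]
Let $\varphi\in\U(\D)$ be non-elliptic, and let $\Delta\subset\Zen(\varphi)$ consist of pairwise commuting maps. Then there is a univalent function $H:\D\to\C$ such that $H\circ\psi=H+c(\psi)$ for all $\psi\in\Delta\cup\{\varphi\}$.
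\end{theorem}

\begin{proof}
By Proposition~\ref{PR_key}, $H:=h$ works unless $S=\pm\UH$ and $c_0:=c(\psi_0)\notin\R$ for some $\psi_0\in\Delta$. By symmetry assume that $S=\UH$, and let $g_0(w)=w+F_0(e^{2\pi iw})$ correspond to~$\psi_0$. Harnack's inequality for $\Im F_0$ gives $\Im g_0(w)\ge\Im w+\tanh(\pi\Im w)\Im c_0$. Hence
$$
\Im g_0^{\circ n}(w)\ge\Im w+n\tanh(\pi\Im w)\Im c_0 .
$$
Put $\beta_n:=g_0^{\circ n}-nc_0$. By~\eqref{EQ_key-g}, the differences $\beta_{n+1}-\beta_n$ decay geometrically, locally uniformly in~$\UH$. So $\beta_n$ converges to a holomorphic function~$\beta$. If $g$ corresponds to $\psi\in\Delta\cup\{\varphi\}$, then $g$ commutes with $g_0$, and
$$
\beta_n(g(w))-\beta_n(w)=g\big(g_0^{\circ n}(w)\big)-g_0^{\circ n}(w)\to c(\psi).
$$
Thus $\beta\circ g=\beta+c(\psi)$. The case $\psi=\varphi$ shows that $\beta$ is not constant, so it is univalent by Hurwitz's theorem. Take $H:=\beta\circ h$.
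\end{proof}

\begin{remark}
The proof of part (A) applies to any $\varphi\in\Hol(\D)$ such that $\id_\D$ is not isolated among the holomorphic self-maps commuting with~$\varphi$. The main theorem of \cite{CDG-gen} asserts in addition that such a $\varphi$ is univalent if it is non-elliptic. To see this, let $G$ be the infinitesimal generator of a non-trivial semigroup $(\phi_t)$ commuting with~$\varphi$. We use two standard facts \cite[Section~10.1]{BCD}: $G$ has at most one zero in~$\D$, and if it has none, then a primitive $H$ of $1/G$ is univalent. Differentiating $\varphi\circ\phi_t=\phi_t\circ\varphi$ at $t=0$ gives $\varphi'G=G\circ\varphi$. A zero of $G$ would therefore be fixed by $\varphi$, so there is none. Then $(H\circ\varphi)'=H'$, so $H\circ\varphi-H$ is constant and $\varphi$ is injective.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abate} M. Abate, \emph{Holomorphic dynamics on hyperbolic Riemann surfaces}, De Gruyter, Berlin, 2023.

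\bibitem{AB} L. Arosio and F. Bracci, \emph{Canonical models for holomorphic iteration}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3305--3339.

\bibitem{Behan} D. F. Behan, \emph{Commuting analytic functions without fixed points}, Proc. Amer. Math. Soc. \textbf{37} (1973), 114--120.

\bibitem{BCD} F. Bracci, M. D. Contreras and S. D\'{\i}az-Madrigal, \emph{Continuous semigroups of holomorphic self-maps of the unit disc}, Springer, Cham, 2020.

\bibitem{Cartan} H. Cartan, \emph{Sur les groupes de transformations analytiques}, Hermann, Paris, 1935.

\bibitem{CDG} M. D. Contreras, S. D\'{\i}az-Madrigal and P. Gumenyuk, \emph{Centralizers of non-elliptic univalent self-maps and the embeddability problem in the unit disc}, arXiv:2311.04134.

\bibitem{CDG-I} M. D. Contreras, S. D\'{\i}az-Madrigal and P. Gumenyuk, \emph{Simultaneous linearization and centralizers of parabolic self-maps I: zero hyperbolic step}, arXiv:2508.02809.

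\bibitem{CDG-II} M. D. Contreras, S. D\'{\i}az-Madrigal and P. Gumenyuk, \emph{Simultaneous linearization and centralizers of parabolic self-maps II: positive hyperbolic step}, arXiv:2607.19527.

\bibitem{CDG-gen} M. D. Contreras, S. D\'{\i}az-Madrigal and P. Gumenyuk, \emph{On generalized embeddability of a non-elliptic self-map}, arXiv:2610.19225.

\bibitem{Cowen81} C. C. Cowen, \emph{Iteration and the solution of functional equations for functions analytic in the unit disk}, Trans. Amer. Math. Soc. \textbf{265} (1981), 69--95.

\bibitem{Cowen84} C. C. Cowen, \emph{Commuting analytic functions}, Trans. Amer. Math. Soc. \textbf{283} (1984), 685--695.

\bibitem{Duren} P. L. Duren, \emph{Univalent functions}, Springer, New York, 1983.

\bibitem{Gleason} A. M. Gleason, \emph{Groups without small subgroups}, Ann. of Math. (2) \textbf{56} (1952), 193--212.

\bibitem{Heins} M. H. Heins, \emph{A generalization of the Aumann--Carath\'eodory ``Starrheitssatz''}, Duke Math. J. \textbf{8} (1941), 312--316.

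\bibitem{Mino} A. Mino, \emph{Centralizers of elliptic univalent self-maps and the embeddability problem in the unit disc}, arXiv:2611.08944.

\bibitem{Nar} R. Narasimhan, \emph{Several complex variables}, University of Chicago Press, Chicago, 1971.

\bibitem{Pranger} W. A. Pranger, \emph{Iterations of functions analytic on a disk}, Aequationes Math. \textbf{4} (1970), 201--204.

\bibitem{Tao} T. Tao, \emph{Hilbert's fifth problem and related topics}, Amer. Math. Soc., Providence, RI, 2014.

\end{thebibliography}

\end{document}
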